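\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{Def*}{Definition}
\newtheorem{ex}[Def]{Example}
\newtheorem{cons}[Def]{Construction}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{qu}{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Kl}{\mathfrak V}
\newcommand{\Ch}{\mathscr C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GW}{\operatorname{GW}}
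\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\w}{\operatorname{w}}

\title[Quadrisecants, the writhe and algebraic isotopies]{Quadrisecants, the arithmetic writhe and algebraic isotopies of rational space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostini and Kummer classified embeddings $\pp^1\hookrightarrow\pp^3$ of degree at most four up to algebraic isotopy, and asked whether their arithmetic writhe is still a complete invariant in degree five. We answer this over every infinite field of characteristic different from two: the writhe classifies rational quintics if and only if the field is algebraic over a finite field. Over the remaining infinite fields, including $\Q$ and $\overline\Q$, we construct in each degree $d\geq5$ a Zariski dense set of embeddings whose only algebraic isotopies are changes of coordinates. Over these fields the writhe is complete exactly in degrees at most four.
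\end{abstract}
\maketitle

\section{Introduction}
An \emph{algebraic isotopy} of rational space curves over a field $K$ is a family of embeddings $\pp^1\hookrightarrow\pp^3$ parametrized by the affine line. Embeddings joined by a chain of such families are called \emph{algebraically isotopic}. This analogue of isotopy of knots was introduced by Agostini and Kummer \cite{AK}. From an Ulrich sheaf on the secant variety of the rational normal curve they obtained an isotopy invariant of embeddings $\psi$ of degree $d\geq3$, the \emph{arithmetic writhe}
\[
\w(\psi)\in\GW(K)\times_{K^\times/K^{\times2}}(K^\times/K^{\times4N}),\qquad N=\tbinom{d-1}{2}.
\]
Over $\R$ it is Viro's encomplexed writhe \cite{Viro}.

Assume from now on that $\operatorname{char}(K)\neq2$. The isotopy classes of degree at most four are determined in \cite[Theorem~D]{AK}. In particular, cubics and quartics are classified by the writhe. Whether the same holds for quintics, over $\R$ or over every field, is asked in \cite[Remark~8.7]{AK}. The evidence in favour is a theorem of Bj\"orklund \cite{Bj}: the encomplexed writhe classifies real rational quintics up to \emph{rigid isotopy}, that is, up to continuous paths of real algebraic embeddings. He also showed that this fails for sextics, whose rigid isotopy classes were later listed by Mikhalkin and Orevkov \cite{MO}. The Ulrich sheaves of \cite{AK} have since been generalized to higher secant varieties \cite{AKP}, but we know of no published progress on the classification problem.

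Our first result is that the answer depends on the arithmetic of the field.

\begin{thmA}
Let $K$ be an infinite field.
\begin{enumerate}
\item If $K$ is algebraic over a finite field, then two embeddings $\pp^1\hookrightarrow\pp^3$ of degree five over $K$ are algebraically isotopic exactly when their arithmetic writhes agree. The isotopy classes correspond bijectively to the elements of $K^\times/K^{\times24}$.
\item Otherwise, there are infinitely many embeddings of degree five over $K$ with the same arithmetic writhe, no two of which become algebraically isotopic over any extension of $K$, even after changes of coordinates on $\pp^1$ and $\pp^3$.
\end{enumerate}
\end{thmA}

The curves in part (2) are explicit. In characteristic zero they are defined over $\Q$, and over $\R$ they are all rigidly isotopic; see Example~\ref{ex:Q}.

The obstruction behind part (2) is present in all higher degrees. The group $G=\PGL_4\times\PGL_2$ acts on embeddings by changes of coordinates, and this always produces some isotopies. We show that often there are no others.

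\begin{Def*}[Immobile embedding]
An embedding $\psi\colon\pp^1\hookrightarrow\pp^3$ over $K$ is \emph{immobile} if its stabilizer in $G$ is trivial and every algebraic isotopy $I$ with $I_0=\psi$ has the form $I_t=g(t)\circ\psi\circ h(t)$ with $g\in\SL_4(K[t])$ and $h\in\SL_2(K[t])$.
\end{Def*}

This property is preserved by $G(K)$. Hence the isotopy class of an immobile embedding is its orbit under $\SL_4(K)\times\SL_2(K)$.

\begin{thmB}
Suppose that $K$ is not algebraic over a finite field. For every $d\geq5$, the immobile embeddings over $K$ are Zariski dense in the variety of embeddings of degree $d$.
\end{thmB}

In particular, over $\overline\Q$ there are infinitely many isotopy classes in each degree $d\geq5$, although the writhe takes only one value. For countable fields it would not suffice to know that nontrivial isotopies sweep out a countable union of proper subvarieties, because such a union can contain every point. By Theorem~A(1), every quintic over $\overline\F_p$ does move. Theorem~B shows that the range of degrees in \cite[Theorem~D]{AK} is optimal in the following sense.

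\begin{thmC}
Suppose that $K$ is not algebraic over a finite field, and let $d\geq3$. The arithmetic writhe is a complete isotopy invariant for embeddings $\pp^1\hookrightarrow\pp^3$ of degree $d$ over $K$ if and only if $d\leq4$.
\end{thmC}

Two cases remain open: degree five over finite fields, where we only obtain Corollary~\ref{cor:finite}, and degrees at least six over algebraic extensions of finite fields.

The proofs use quadrisecant lines. Four collinear points of a rational curve have one cross-ratio on the curve and another on the line. Along an isotopy, the quotient of the two is a unit on a finite cover of $\A^1$. If $K$ has a nontrivial non-archimedean absolute value, we distinguish sheets of this cover by the size of a second invariant, and this forces the units to be constant. If $K$ is algebraic over a finite field, then $K^\times$ is torsion, and we construct isotopies from large powers of units. This last idea goes back to Bogomolov and Tschinkel \cite{BT}, who used it to find rational curves through all points of Kummer surfaces over $\overline\F_p$. Our Lemma~\ref{lem:weil} is close to results of Poonen \cite{Po}. As in \cite{AK}, curves on a quadric are handled by a theorem of Cazanave \cite{Ca}.

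Section~\ref{sec:secants} introduces the invariants of a quadrisecant. In Section~\ref{sec:valued} we follow them along an isotopy and prove Theorem~A(2). Theorems~B and~C are proved in Section~\ref{sec:immobile}. Section~\ref{sec:finite}, which is independent of the two preceding ones, contains the proof of Theorem~A(1).

\section{Notation and conventions}
All fields have characteristic different from two, and ``isotopy'' means algebraic isotopy. We write $V_d$ for the space of forms of degree $d$ in $x,y$, and $[p,p']$ for the determinant of two vectors in the plane. Embeddings of degree $d$ are given by quadruples $\psi\in V_d^4$ up to a scalar. They form an open subset $\Emb_d\subset\pp(V_d^4)$ of dimension $4d+3$, and isotopies are morphisms $\A^1\to\Emb_d$.

We use the following facts from \cite[Theorem~6.5, Corollary~7.8 and \S8]{AK}. There is a symmetric $N\times N$ matrix $\Lambda(\psi)$, linear in $\psi_0\wedge\dots\wedge\psi_3$, whose determinant $\Ch(\psi)$ is nonzero exactly when $\psi$ defines an embedding of degree $d$. The writhe is
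\[
\w(\psi)=\bigl([\Lambda(\psi)],\ \Ch(\psi)\bmod K^{\times4N}\bigr),
\]
and its first component depends only on the curve $\psi(\pp^1)$. The action of $\SL_4(K)$ preserves isotopy classes and $\Ch$. Note also that $\Ch$ is constant along an isotopy given by an element of $V_d^4[t]$, since it is a unit of $K[t]$.

\section{Multisecant lines}\label{sec:secants}
For $f,g\in V_d$ consider the B\'ezoutian
\[
M_{f,g}(p,p')=\frac{f(p)g(p')-f(p')g(p)}{[p,p']}.
\]
It is a symmetric polynomial of degree $d-1$ in each of $p,p'$. For nonzero vectors $p,p'$, it is nonzero exactly when $f,g$ span the sections of $\cO(d)$ on the divisor $p+p'$.

\subsection{Curves with a $(d-1)$-secant}
For $q\in V_{d-1}$ we put $\langle q;f,g\rangle=(xq,yq,f,g)$. Up to $\SL_4(K)$ this depends only on $f,g$ modulo $q$, and it agrees with $\langle cq;c^{-1}f,c^{-1}g\rangle$ for $c\in K^\times$.

\begin{lem}\label{lem:chow}
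There is a constant $c_d\neq0$ such that, for $q=\prod_{i=1}^{d-1}[\,\cdot\,,p_i]$,
\[
\Ch\langle q;f,g\rangle=c_d\prod_{i<j}M_{f,g}(p_i,p_j).
\]
\end{lem}
\begin{proof}
Suppose that all $p_i$ are nonzero, and let $Z=\{q=0\}$. The forms $xq,yq$ vanish on $Z$, and on any divisor $D$ of degree two they span the sections vanishing on $D\cap Z$. So $\langle q;f,g\rangle$ is an embedding exactly when $(f:g)$ embeds $Z$ into $\pp^1$, that is, when no $M_{f,g}(p_i,p_j)$ vanishes. Each of these polynomials is irreducible, being a bilinear form of rank two in $(f,g)$ whenever $p_i,p_j\neq0$. Hence the left side is a constant times a product of their powers. The exponents agree by symmetry, and they equal one because $\Ch$ has degree $N$ in $f$.
\end{proof}

\begin{ex}\label{ex:values}
Let $d\geq5$ and
\[
\psi_a=\langle x(x-y)y^{d-3};\ x^d+(a-1)xy^{d-1},\ x^{d-1}y-xy^{d-1}+y^d\rangle .
\]
The factor in Lemma~\ref{lem:chow} belonging to the roots $(0,1)$ and $(1,1)$ is $a$, and the others are nonzero constants. Thus $\Ch(\psi_a)$ takes every value in $K^\times$.
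\end{ex}

\subsection{Two invariants of a quadrisecant}
By a \emph{quadrisecant} of $\psi\in\Emb_d$ we mean an ordered quadruple $S=(p_1,\dots,p_4)\in(\pp^1)^4$ such that $\psi$ maps the divisor $D=p_1+\dots+p_4$ into a line. Quadrisecants form the closed subscheme $Q(\psi)\subset(\pp^1)^4$ on which the evaluation map $K^4\to H^0(\cO_D(d))$ has rank at most two. The rank is never smaller, so $Q(\psi)$ is locally defined by four equations. The definition applies equally to families. By the Jacobian criterion, the resulting scheme is \'etale over the base at each reduced isolated point of a fiber.

Let $f,g$ be two coordinates of $\psi$ that span the image of the evaluation map, and put $m_{ij}=M_{f,g}(p_i,p_j)$. These numbers are nonzero, since $(f:g)$ embeds $D$. Another choice of $f,g$ multiplies them by a common factor.

\begin{Def}
We set
\[
\theta(S)=(m_{14}m_{23}:m_{24}m_{13}:m_{34}m_{12})\in\pp^2.
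\]
If the $p_i$ are distinct, we also set
\[
\eta(S)=(\eta_1:\dots:\eta_4)\in\pp^3,\qquad \eta_i=\prod_{j\neq i}\frac{m_{ij}}{[p_i,p_j]^{d-1}} .
\]
A quotient of two coordinates of $\theta(S)$, or of $\eta(S)$, is called a \emph{$\theta$-ratio}, or an \emph{$\eta$-ratio}, of $S$.
\end{Def}

Both points are independent of the vectors representing the $p_i$, and both are $G$-invariant. In a family, the $\theta$-ratios are invertible regular functions, and so are the $\eta$-ratios where they are defined. Reordering $S$ permutes the coordinates of $\eta$ in the same way. It permutes those of $\theta$ through $\mathfrak S_4/\Kl\cong\mathfrak S_3$, where $\Kl$ is the Klein four-group. Directly from the definition:
\begin{equation}\label{eq:distinct}
\text{if the coordinates of $\theta(S)$ are distinct, then so are $p_1,\dots,p_4$.}
\end{equation}
For distinct points, let $\lambda=[p_1,p_4][p_2,p_3]/[p_2,p_4][p_1,p_3]$, and let $\mu$ be the same cross-ratio of their images on the line. Then
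\begin{equation}\label{eq:cross}
\theta(S)=\Bigl(\frac\mu\lambda:1:\frac{1-\mu}{1-\lambda}\Bigr).
\end{equation}

\begin{lem}\label{lem:quintic}
Up to $\SL_4(K)$, every $\psi\in\Emb_5(K)$ has the form $\langle q;f,g\rangle$. If $\psi$ has a quadrisecant $S$ for which $\theta(S)$ has distinct coordinates, then $Q(\psi)$ is reduced and consists of the $24$ reorderings of $S$.
\end{lem}
\begin{proof}
Let $W\subset V_5$ be spanned by the coordinates of $\psi$. The condition $qV_1\subset W$ amounts to four linear equations on $V_4$, so it defines a nonempty linear subspace $L\subset\pp(V_4)$. This proves the first claim.

The maps $W\to V_5/qV_1$ and $qV_1\to V_5/W$ have the same cokernel, so $Q(\psi)$ is the scheme-theoretic preimage of $L$ in $(\pp^1)^4$. Suppose that $L$ contains two points $q,r$. If $qV_1\cap rV_1\neq0$, then three independent elements of $W$ have a common cubic factor, which is impossible for an embedding. So $W=qV_1\oplus rV_1$. Taking for $q$ the equation of $S$ and $(f,g)=(xr,yr)$ gives $m_{ij}=r(p_i)r(p_j)$, and hence $\theta(S)=(1:1:1)$. Under our hypothesis $L$ is therefore one reduced point, and we conclude by \eqref{eq:distinct}.
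\end{proof}

\section{Algebraic isotopies over valued fields}\label{sec:valued}
Let $\Omega$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. Let $\oo$ be its valuation ring and $k$ its residue field. We assume $\operatorname{char}(k)\neq2$. On $\oo[[t]]$ we use the norm $\|\sum a_jt^j\|=\sup|a_j|$. It is multiplicative, being the limit of the Gauss norms of radius $\rho$ as $\rho\nearrow1$.

\subsection{Following the quadrisecants}
\begin{Def}
An embedding $\psi$ over $\Omega$ is \emph{admissible} if $Q(\psi)$ is finite, reduced and nonempty, and if the following hold for all $S,S'\in Q(\psi)$.
\begin{enumerate}[(i)]
\item The $\theta$-ratios of $S$ have absolute value one, and the reduction $\bar\theta(S)\in\pp^2(k)$ has distinct coordinates.
\item If $\bar\theta(S)=\bar\theta(S')$, then $S'\in\Kl S$.
\end{enumerate}
We call $S$ \emph{distinguished} if no other quadrisecant gives the same point $(|\eta_1|:\dots:|\eta_4|)$ of $\pp^3(\R)$.
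\end{Def}

Let $I$ be an isotopy over $\Omega$ with $I_0$ admissible. By \'etaleness, each $S\in Q(I_0)$ extends uniquely to a quadrisecant $S(t)$ of $I$ over $\Omega[[t]]$. The following alternative is the main step towards Theorems~A(2) and~B.

\begin{prop}\label{prop:alternative}
One of the following holds.
\begin{enumerate}
\item Every $S(t)$ comes from a section of $Q(I)\to\A^1$ along which $\theta$ and $\eta$ are defined and constant.
\item After rescaling $t$, every $\theta$-ratio $\xi$ and every $\eta$-ratio $\zeta$ of every $S(t)$ satisfy $\xi\in\oo[[t]]$ and $\zeta/\zeta(0)\in\oo[[t]]$. Moreover $\|\xi-\xi(0)\|<1$ whenever $S$ is distinguished, whereas $\|\xi-\xi(0)\|=1$ for some $\theta$-ratio $\xi$ of some $S(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C\subset\A^1\times(\pp^1)^4$ be the reduced union of the components of $Q(I)$ that meet the fiber over $0$. It is a curve, finite and flat over $\A^1$, with fiber $Q(I_0)$ over $0$. Put $\xi_1=\theta_1/\theta_3$ and $\xi_2=\theta_2/\theta_3$, which are units on $C$. Consider
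\[
\Phi(t,U)=\Nm_{C/\A^1}(U_0+U_1\xi_1+U_2\xi_2)=\sum_j\Phi_j(U)t^j .
\]
The coefficients of $\Phi_0$ lie in $\oo$.

Suppose first that $\Phi=\Phi_0$. Then $\theta$ is locally constant on $C$. By (ii), its values divide $C$ into $\Kl$-stable pieces of degree four over $\A^1$. By \eqref{eq:distinct} the group $\Kl$ acts freely, so each piece is a $\Kl$-torsor. Such torsors are trivial, because $\Omega[t]$ is a principal ideal domain whose units are squares. On the resulting sections the $\eta$-ratios are units of $\Omega[t]$, hence constant. This is case (1).

Otherwise, rescale $t$ so that the largest absolute value of a coefficient of $\Phi-\Phi_0$ is one. The norms of $\xi_1,\xi_2$ are units of $\Omega[t]$, hence constants, and they have absolute value one. It follows that $\xi_1^{\pm1},\xi_2^{\pm1}$, and therefore all $\theta$-ratios, are integral over $\oo[t]$.

\emph{Step 1: the open disc.} Let $T$ be the Tate algebra of the disc $|t|\leq\rho$, where $\rho<1$ lies in $|\Omega^\times|$. It is a principal ideal domain, and its units have the form $c(1+h)$ with $c\in\Omega^\times$ and $h$ of Gauss norm less than one. In particular, all units are squares.

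On this disc $\Phi$ has the same reduction as $\Phi_0$, so above it $\bar\theta$ takes only the values $\bar\theta(S)$. Choose $c\in\oo$ such that the reduction of $\xi_1+c\xi_2$ separates these values. Hensel's lemma factors the characteristic polynomial of this function over $T$ into pairwise comaximal quartics. Thus $C_T$ is a disjoint union of pieces of degree four on which $\bar\theta$ is constant. As before these are $\Kl$-torsors, and they are trivial. So every $S(t)$ is defined over $T$, and its $\theta$-ratios and $\eta$-ratios are units of $T$. Letting $\rho$ tend to one gives $\xi,\ \zeta/\zeta(0)\in\oo[[t]]$. In particular,
\begin{equation}\label{eq:label}
\|\zeta\|=|\zeta(0)|.
\end{equation}
Since $\Phi$ is the product of the linear forms $U_0+U_1\xi_1+U_2\xi_2$ over all $S(t)$, our rescaling implies that $\|\xi-\xi(0)\|=1$ for some $\xi$.

\emph{Step 2: the boundary.} Let $L\subset\Omega((t))$ be the field generated over $\Omega(t)$ by the coordinates of all $S(t)$. It is the splitting field of the generic fiber of $C$, so it is Galois over $\Omega(t)$ and its Galois group permutes the $S(t)$. The norm $\|\cdot\|$ defines an absolute value on the subfield generated over $\Omega(t)$ by the ratios. Extend it to $L$. On $\Omega(t)$ it is the Gauss norm, with residue field $k(t)$.

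The decomposition group preserves this absolute value. By \eqref{eq:label} it therefore fixes $S(t)$ whenever $S$ is distinguished. A $\theta$-ratio $\xi$ of such an $S(t)$ lies in the decomposition field, whose residue field is again $k(t)$ \cite[II.9.8]{Ne}. The residue of $\xi$ and its inverse are integral over $k[t]$, so this residue lies in $k^\times$. Hence $\|\xi-\xi(0)\|<1$.
\end{proof}

\subsection{Rational curves of degree five}
Recall that a non-archimedean absolute value extends to any field extension: use Gauss norms on a transcendence basis, and then extend algebraically. If $K$ is not algebraic over a finite field, it contains $\Q$ or a field $\F_p(s)$. We can thus embed $K$, or any extension of it, into a field $\Omega$ as above in such a way that a given odd prime, or a given irreducible polynomial of $\F_p[s]$, has absolute value less than one.

\begin{proof}[Proof of Theorem A(2)]
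Let $\mathcal A$ be the set of quintics over $\Omega$ with a quadrisecant $S$ such that (i) holds, the six permutations of $\bar\theta(S)$ are distinct, and $|\eta_1|,\dots,|\eta_4|$ are distinct. By Lemma~\ref{lem:quintic}, every member of $\mathcal A$ is admissible, and all its quadrisecants are distinguished. So case (2) of Proposition~\ref{prop:alternative} cannot occur for an isotopy starting in $\mathcal A$. By case (1), such an isotopy stays in $\mathcal A$ and preserves $\theta$ and $\eta$. Thus $\eta$, up to the order of its coordinates, is an invariant of members of $\mathcal A$ under isotopy and under $G(\Omega)$.

In characteristic zero let $\pi=5$ and $(t_1,t_2,t_3)=(1,2,3)$. In characteristic $p$ let $\pi\in\F_p[s]$ be an irreducible quadratic, and choose $t_i\in\F_p[s]$ that are nonzero and distinct modulo $\pi$, with $t_2^2\not\equiv t_1t_3$. Take $\Omega$ with $|\pi|<1$. Let $q=y\prod_{i=1}^3(x-t_iy)$. For $u\in(K^\times)^3$ let $\psi^u=\langle q;f,g\rangle$, where $f,g$ are chosen by linear interpolation so that
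\[
(f,g)(t_i,1)=u_i\cdot(1,t_i)\quad(i=1,2,3),\qquad (f,g)(1,0)=(1,0).
\]
For the roots of $q$ in this order, $m_{ij}=-u_iu_j$ and $m_{i4}=u_it_i$ for distinct $i,j\leq3$. Therefore
\[
\theta=(t_1:t_2:t_3),\qquad (|\eta_1|:\dots:|\eta_4|)=(|u_1|^2:|u_2|^2:|u_3|^2:1).
\]
For $u=(\pi^{2m},\pi^{4m},\pi^{-6m})$ with $m=1,2,\dots$ we obtain members of $\mathcal A$ with pairwise different invariants.

These embeddings have the same writhe. Indeed, by Lemma~\ref{lem:chow} the value $\Ch(\psi^u)$ is a constant times $(u_1u_2u_3)^3$. If two of the $u_j$ are fixed, then $\Lambda(\psi^u)$ is nondegenerate over $K[u_i^{\pm1}]$. By Milnor's exact sequence for the Witt group $W(K(u_i))$ \cite[Theorem~5.3]{Mi}, its Witt class is $a+\langle u_i\rangle b$ with $a,b\in W(K)$. So $[\Lambda(\psi^u)]$ does not change when $u_i$ is multiplied by a square.
\end{proof}

\begin{ex}\label{ex:Q}
The quintics $\psi^u$ with $(t_1,t_2,t_3)=(1,2,3)$ and $u=(5^{2m},5^{4m},5^{-6m})$, $m\geq1$, are defined over $\Q$. They are rigidly isotopic, since $u$ can be moved inside $\R_{>0}^3$. No two of them are algebraically isotopic, even over $\mathbb C$.
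\end{ex}

\section{Immobile embeddings}\label{sec:immobile}
Let $d\geq5$ and $n=d-2$. We now construct admissible embeddings whose distinguished quadrisecants control all the others. They are smoothings of a conic with $n$ lines attached.

\subsection{Combs}
Let $\Pi\subset\pp^3$ be the plane where the last coordinate vanishes, and let $\Gamma_0\subset\Pi$ be the conic parametrized by $\varphi(x)=(1,x,x^2)$. For $i=1,\dots,n$ choose distinct $x_i\in\A^1$ and points $z_i\in\A^3$. Let $\Gamma_i$ be the line through $\varphi(x_i)$ and $Z_i=(z_i,1)$. We call $\Gamma=\Gamma_0\cup\dots\cup\Gamma_n$ a \emph{comb} with \emph{teeth} $\Gamma_1,\dots,\Gamma_n$, and we put
\[
c_{ij}=\frac{\det(\varphi(x_i),\varphi(x_j),z_i-z_j)}{(x_i-x_j)^2}.
\]
For an ordered quadruple of collinear smooth points on four different components, we define $\theta$ by \eqref{eq:cross}. In computing $\lambda$, the point $\varphi(a)$ is given the parameter $a$, and a point of the tooth $\Gamma_i$ is given the parameter $x_i$.

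\begin{lem}\label{lem:comb}
A general comb over an algebraically closed field has disjoint teeth and the following properties.
\begin{enumerate}[(a)]
\item A line other than a tooth that meets $\Gamma$ in length at least four meets it in exactly four reduced points. They lie on different components and differ from the nodes and from $\varphi(\infty)$. They form a reduced isolated point of the scheme of collinear quadruples on these components.
\item For any three teeth $\Gamma_i,\Gamma_j,\Gamma_l$, exactly one of the lines in (a) meets $\Gamma_i,\Gamma_j,\Gamma_l,\Gamma_0$. In this order, $\theta=(c_{jl}:c_{il}:c_{ij})$.
\item For each ordered quadruple in (a) the coordinates of $\theta$ are distinct, and $\theta$ determines the quadruple up to $\Kl$.
\item The $3n-7$ functions $c_{13}/c_{12}$, $c_{23}/c_{12}$ and $c_{1l}/c_{12}$, $c_{2l}/c_{12}$, $c_{3l}/c_{13}$ for $l\geq4$ have independent differentials with respect to the $x_i,z_i$.
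\end{enumerate}
\end{lem}
\begin{proof}
Up to a projective transformation, any three or four teeth are general lines, and $\Gamma_0$ is a general conic through their intersections with a general plane.

(a) Since $\Pi\cap\Gamma=\Gamma_0$ as schemes, we need only consider lines $\ell\not\subset\Pi$ other than the teeth. Such a line meets each component in length at most one.

Suppose that $\ell$ contains the node $\varphi(x_i)$. The length there is at most two, so $\ell$ must meet two further teeth. Then $\ell$ is determined by these teeth and by $x_i$. For a general comb it misses all remaining teeth and, as $z_i$ is general, it is not in the tangent plane at the node. Its total length is then three. So $\ell$ contains no node.

The transversals to three teeth rule a smooth quadric. This quadric meets a fourth tooth transversally in two points. It meets $\Gamma_0$ transversally in three nodes and one further general point. The resulting lines meet no fifth component, because the remaining teeth, and in the first case the conic, are general. This proves (a) and the first claim of (b).

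(b) Let the line meet $\Gamma_0$ in $\varphi(a)$, and write its point on $\Gamma_i$ as $(z+s_i\varphi(a),1)$. Then $z_i-z_j\equiv(s_i-s_j)\varphi(a)$ modulo $\varphi(x_i),\varphi(x_j)$. The Vandermonde determinant gives
\[
c_{ij}=\frac{s_i-s_j}{(x_i-a)^{-1}-(x_j-a)^{-1}} .
\]
In the coordinates $s$ and $(x-a)^{-1}$ the fourth point is at infinity, so the formula follows from \eqref{eq:cross}.

(c) For each quadruple, $\theta$ is a general point of $\pp^2$. For three teeth this follows from (b), since $c_{ij},c_{il},c_{jl}$ are independent linear functions of $z_i,z_j,z_l$. For four teeth, the cross-ratios $\mu,\mu'$ on the two transversals can be prescribed by joining points on two skew lines, and $\lambda$ varies with the conic while the lines stay fixed. So $\lambda,\mu,\mu'$ are independent, and \eqref{eq:cross} is birational in $(\lambda,\mu)$.

This separates the reorderings of one quadruple modulo $\Kl$, and it separates the two transversals to four teeth. If two quadruples involve different sets of teeth, move a tooth involved in only one of them. The corresponding $\theta$ changes, by (b) or because $\lambda$ changes, while the other stays fixed.

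(d) It suffices to show that the map given by $c_{12},c_{13},c_{23}$ and the $c_{il}$ with $i\leq3<l$ has a rational section, since it is then generically smooth. The first three values can be prescribed by linear algebra. Write
\[
\det(\varphi(a),\varphi(b),z)=(b-a)\,z(a,b),
\]
so that $z(a,b)$ has degree at most one in each variable. Prescribing $c_{1l},c_{2l},c_{3l}$ means solving
\[
z_l(x_i,x_l)=z_i(x_i,x_l)-c_{il}(x_l-x_i),\qquad i=1,2,3 .
\]
As $z_l$ varies, $z_l(\,\cdot\,,x_l)$ is an arbitrary polynomial of degree at most one. So a solution $z_l$ exists exactly when
\[
\sum_{i=1}^3\frac{z_i(x_i,x_l)-c_{il}(x_l-x_i)}{\prod_{j\leq3,\,j\neq i}(x_i-x_j)}=0 .
\]
For general $c_{il}$ this is a general linear equation in $x_l$. Its solution gives the section.
\end{proof}

\subsection{Smoothing a comb}
Let $\Omega$ be as in Section~\ref{sec:valued}, and let $\pi\in\Omega$ with $0<|\pi|<1$. Choose $x_i\in\oo$ and $z_i\in\oo^3$ whose reductions define a comb $\Gamma$ over $k$ with the properties in Lemma~\ref{lem:comb}. Choose $\varepsilon_i\in\pi^{2^i-1}\oo^\times$ for $i=1,\dots,n$, and put $\varepsilon_0=1$. In the affine coordinate $x$ define
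\begin{equation}\label{eq:smoothing}
\psi(x)=\prod_{i=1}^n(x-x_i)\cdot\Bigl((\varphi(x),0)+\sum_{i=1}^n\frac{\varepsilon_iZ_i}{x-x_i}\Bigr).
\end{equation}
This is a map of degree $d$.

We also need a deformation of $\psi$. Select $3n-7$ of the coordinates of the $x_i,z_i$ for which the Jacobian minor in Lemma~\ref{lem:comb}(d) is nonzero, and add formal variables $a=(a_1,\dots,a_{3n-7})$ to them. Replace $\varepsilon_i$ by $\varepsilon_i(1+b_i)$ for $i\geq1$. This gives a family $\psi_{a,b}$ over $\oo[[a,b]]$ with $4n-7=4d-15$ parameters.

\begin{lem}\label{lem:smoothing}
The map $\psi$ is an admissible embedding with a distinguished quadrisecant. In the family $\psi_{a,b}$ there are $\theta$-ratios $\xi_1,\dots,\xi_{3n-7}$ of distinguished quadrisecants, and $\eta$-ratios $\zeta_1,\dots,\zeta_n$, with the following property. If $X_j=\xi_j-\xi_j(0)$ and $Y_i=\zeta_i/\zeta_i(0)-1$, then $\oo[[a,b]]=\oo[[X,Y]]$, and every $\theta$-ratio of every quadrisecant belongs to
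\[
\oo[[X]]+\pi\,\oo[[X,Y]].
\]
\end{lem}
\begin{proof}
Blow up $\pp^1_\oo$ in the ideals $(x-x_i,\varepsilon_i)$. The special fiber is $\pp^1$ with $n$ lines attached, and $s=(x-x_i)/\varepsilon_i$ is a coordinate on the $i$-th line. By \eqref{eq:smoothing}, $\psi$ extends to this model. It reduces to $\varphi$ on the first component and to $Z_i+s(\varphi(x_i),0)$ on the $i$-th line. So it maps the special fiber isomorphically onto $\Gamma$. Since the model is proper, it is embedded in $\pp^3_\oo$. In particular $\psi$ is an embedding.

Let $S$ be a quadrisecant of $\psi$, lying on a line $\ell$. Taking flat limits shows that the reduction $\bar\ell$ meets $\Gamma$ in length at least four. Suppose that $\bar\ell$ is a tooth $\Gamma_i$. Choose a plane $H\supset\ell$ whose reduction is a general plane through $\Gamma_i$. The reduction meets $\Gamma\setminus\Gamma_i$ transversally in $d-2$ points, one on each other component. These lift to points of $\psi^*H$ outside $S$. Then $\deg\psi^*H\geq d+2$, which is absurd. Hence $S$ reduces to one of the ordered quadruples of Lemma~\ref{lem:comb}(a).

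Conversely, by (a) and Hensel's lemma, each such quadruple lifts uniquely to a collinear quadruple of $\psi$ over $\oo$, and of $\psi_{a,b}$ over $\oo[[a,b]]$, with invertible Jacobian. Thus $Q(\psi)$ is finite and reduced. Use the coordinate $x$ on the conic and the coordinates $s$ on the teeth. Modulo $\pi$ the equations are those of the comb with parameters $a$, so by uniqueness the solution modulo $\pi$ does not involve $b$. The $\theta$-ratios are therefore congruent modulo $\pi$ to those of this comb. By (c), $\psi$ is admissible.

Suppose that the four points reduce to the components $\Gamma_{i_1},\dots,\Gamma_{i_4}$. The value of \eqref{eq:smoothing} at the $r$-th point is $\varepsilon_{i_r}$ times a primitive vector. The four points have distinct reductions both in $\pp^1$ and in $\pp^3$. Hence in the family, with $b_0=0$,
\begin{equation}\label{eq:eta}
\frac{\eta_r}{\eta_{r'}}=\Bigl(\frac{\varepsilon_{i_r}(1+b_{i_r})}{\varepsilon_{i_{r'}}(1+b_{i_{r'}})}\Bigr)^2\cdot e,
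\end{equation}
where $e$ is a unit of $\oo[[a,b]]$ that does not involve $b$ modulo $\pi$. A nonzero difference $2^i-2^j$ determines $i$ and $j$. So the absolute values of the $\eta$-ratios of $S$ determine $(i_1,\dots,i_4)$. By (b), every quadrisecant involving the conic is distinguished.

Let the $\xi_j$ be the $\theta$-ratios of such quadrisecants that reduce to the functions in (d). Let $\zeta_i$ be a ratio \eqref{eq:eta} with $i_r=i$ and $i_{r'}=0$. Over $k$, the Jacobian matrix of $(X,Y)$ with respect to $(a,b)$ at the origin is block triangular. Its diagonal blocks are the chosen invertible submatrix and twice the identity. So $\oo[[a,b]]=\oo[[X,Y]]$, and likewise $(\oo/\pi)[[a]]=(\oo/\pi)[[X]]$. The last assertion follows, since modulo $\pi$ the $\theta$-ratios involve only $a$.
\end{proof}

\begin{prop}\label{prop:immobile}
The stabilizer of $\psi$ in $G$ is trivial as a group scheme, and every isotopy over $\Omega$ starting at $\psi$ stays in the orbit $G\psi$. The map $(\gamma,a,b)\mapsto\gamma\psi_{a,b}$ to $\Emb_d$ is \'etale at $(1,0,0)$.
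\end{prop}
\begin{proof}
The stabilizer acts on the reduced scheme $Q(\psi)$ and preserves $\eta$, so it fixes a distinguished quadrisecant. It thus fixes four distinct points of $\pp^1$. As $\psi$ spans $\pp^3$, it is trivial. The functions $X,Y$ are $G$-invariant and are coordinates on the space of $(a,b)$. So the map in the statement has injective differential at $(1,0,0)$. It is \'etale there because $18+(4d-15)=\dim\Emb_d$.

Let $I$ be an isotopy with $I_0=\psi$. Over $\Omega[[t]]$ we can now write $I_t=\gamma(t)\psi_{a(t),b(t)}$, where $\gamma(0)=1$ and $a(0),b(0)$ vanish. Suppose that case (2) of Proposition~\ref{prop:alternative} holds. Then $X_j(t),Y_i(t)\in t\,\oo[[t]]$ and $\|X_j(t)\|<1$. By Lemma~\ref{lem:smoothing}, every $\theta$-ratio satisfies
\[
\|\xi-\xi(0)\|\leq\max\bigl(|\pi|,\ \max_j\|X_j(t)\|\bigr)<1,
\]
which contradicts the last assertion of that case.

So case (1) holds. Then $X(t)$ and $Y(t)$ vanish, hence so do $a(t)$ and $b(t)$, and $I_t=\gamma(t)\psi$ over $\Omega[[t]]$. A section of $Q(I)$ as in case (1) consists of four disjoint sections of $\A^1\times\pp^1$. After reparametrizing $I$ by an element of $\PGL_2(\Omega[t])$ that is trivial at $0$, three of them are constant. The $\PGL_2$-component of $\gamma(t)$ is then trivial. So for every $t$ the coordinates of $I_t$ lie in the span of those of $\psi$. They are linearly independent, since a smooth rational curve of degree $d$ is not planar. Hence $I_t\in G\psi$.
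\end{proof}

\subsection{Descent to the ground field}
\begin{proof}[Proof of Theorem B]
In characteristic zero, choose a comb with integer parameters that has the properties in Lemma~\ref{lem:comb}. These are constructible conditions, so they persist modulo a sufficiently large prime $\pi$. In characteristic $p$, choose such a comb over a finite field $\F_{p^r}$. Let $s\in K$ be transcendental over $\F_p$, let $\pi\in\F_p[s]$ be irreducible of degree $r$, and lift the parameters to $\F_p[s]$. In both cases embed $K$ into a field $\Omega$ with $|\pi|<1$.

Let $\psi$ be given by \eqref{eq:smoothing}, with parameters in $K$ that reduce to this comb. By Proposition~\ref{prop:immobile}, the orbit map $G\to\Emb_d$ of $\psi$ is an immersion, and any isotopy $I$ over $K$ with $I_0=\psi$ has its image in the orbit. As $\A^1$ is reduced, $I$ comes from a $K$-morphism $\A^1\to G$ sending $0$ to $1$. Since $\operatorname{Pic}(\A^1)=0$, this lifts to an element of $\GL_4(K[t])\times\GL_2(K[t])$ that is the identity at $t=0$. Both determinants are constant, hence equal to one. So $\psi$ is immobile.

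Each of the parameters $x_i,z_i,\varepsilon_i$ may be varied independently in a $\pi$-adic neighbourhood in $K$. The permitted parameters are therefore Zariski dense in $\A^{5n}$, and $G(K)$ is Zariski dense in $G$. By the \'etaleness in Proposition~\ref{prop:immobile}, the $G(K)$-translates of these embeddings are Zariski dense in $\Emb_d$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $d=3,4$ this is \cite[Theorem~D]{AK}; for $d=3$ the bijection with $K^\times/K^{\times4}$ given there is the second component of the writhe. Let $d\geq5$.

Suppose that $K$ contains a non-square $\nu$, and let $\psi$ be immobile. Since $\Ch$ is the Chow form of a $\GL_2$-stable variety, $\GL_2$ acts on it by a character. Scalar matrices show that this character is $\det^{2dN}$. Put
\[
\psi'=\operatorname{diag}(\nu^{-2d},1,1,1)\cdot\psi(\nu x,y).
\]
Then $\Ch(\psi')=\Ch(\psi)$. The reparametrization does not change $[\Lambda]$, and the diagonal matrix multiplies $\Lambda$ by a square. So $\w(\psi')=\w(\psi)$. But $\psi$ has trivial stabilizer and the class of $\operatorname{diag}(\nu,1)$ in $\PGL_2(K)$ does not come from $\SL_2(K)$. Hence $\psi'$ is not isotopic to $\psi$.

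If every element of $K$ is a square, the writhe is determined by $\Ch$. The orbits of the curves $\psi_a$ in Example~\ref{ex:values} sweep out a set of dimension at most $19<4d+3$. By Theorem~B there is an immobile $\psi$ outside this set. It has the same writhe as some $\psi_a$ and is not isotopic to it.
\end{proof}

\section{Quintics over algebraic extensions of finite fields}\label{sec:finite}
In this section $d=5$ and $K$ is an infinite algebraic extension of $\F_p$. Any finite set of data is defined over arbitrarily large finite subfields $F\subset K$, and every unit of a finite $K$-algebra has finite order. For fixed $m$ and $r$, the largest divisor of $|F|^r-1$ composed of primes dividing $m$ is $O(\log|F|)$. This follows from the elementary bound $v_\ell(p^e-1)\leq v_\ell(e)+O(1)$ for each prime $\ell$.

\subsection{Pairs of conics}
Let $B=\{X_0X_2=X_1^2\}\subset\pp^2$, identified with $\pp^1$ by $(f:g)\mapsto(f^2:fg:g^2)$. A basis $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ of $V_2$ parametrizes a smooth conic $A_\alpha\subset\pp^2$. We only consider bases for which
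\[
q_\alpha=\alpha_0\alpha_2-\alpha_1^2
\]
is nonzero. The scheme $Z_\alpha=\{q_\alpha=0\}\cong A_\alpha\cap B$ then has a second embedding into $\pp^1$, through $B$. We call $\alpha$ \emph{transversal} if $Z_\alpha$ is reduced.

\begin{Def}
An embedding $\langle q_\alpha;f,g\rangle$ is \emph{adapted} to $\alpha$ if $(f:g)$ restricts to this second embedding of $Z_\alpha$.
\end{Def}

The restriction of $(f,g)$ to $Z_\alpha$ is determined up to a unit $e\in\cO(Z_\alpha)^\times$. By Lemma~\ref{lem:chow}, multiplication by $e$ multiplies $\Ch$ by $\Nm(e)^3$.

The group $\SL_2(K)$ acts on $(f,g)$, and through its symmetric square on $\alpha$. This preserves $q_\alpha$, $\det\alpha$, $\Ch$ and the isotopy class. We may thus move any given point $v\in B(K)\setminus A_\alpha$ to $(0:0:1)$; we then say that $\alpha$ is \emph{normalized at $v$}. In this case $\alpha_0$ is cut out by the tangent line to $B$ at $v$, and it is coprime to $\alpha_1$ and to $q_\alpha$. The adapted pairs restrict to $u\cdot(\alpha_0,\alpha_1)$, where $u$ generates $\cO_{Z_\alpha}(3)$.

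\begin{lem}\label{lem:adapted}
Every quintic is isotopic to one that is adapted to some basis and has the same value of $\Ch$.
\end{lem}
\begin{proof}
Write the quintic as $\langle q;f,g\rangle$, and let $Z=\{q=0\}$ and $R=\cO(Z)$. The space $V_2$ is a hyperplane in $H^0(\cO_Z(2))$. It contains no nonzero $R$-submodule, since a nonzero quadratic form cannot vanish on a scheme of length three. So a linear functional defining it identifies $H^0(\cO_Z(2))$ with $\operatorname{Hom}_K(R,K)$, and $V_2$ with the functionals vanishing at $1$. Using the embedding $(f:g)$, the same holds for the span of $f^2,fg,g^2$ in $H^0(\cO_Z(10))$. Hence an isomorphism of $R$-modules carries $(f^2,fg,g^2)$ to a basis $\alpha$ of $V_2$. We have $\alpha_0\alpha_2-\alpha_1^2=\tau q$ with $\tau\in K$. If $\tau\neq0$, then $\langle\tau q;\tau^{-1}f,\tau^{-1}g\rangle$ is adapted to $\alpha$.

If $\tau=0$, then $(f:g)$ agrees on $Z$ with an automorphism of $\pp^1$. Up to $\SL_4(K)$ the quintic is then $\langle q;cxr,yr\rangle$, with $c\in K^\times$ and $r\in V_4$ coprime to $q$. Any $\A^1$-family of coprime pairs $(q,r)$ gives an isotopy. Acting by $\SL_2(K)$, we may assume that $q(x,1)$ is monic of degree four and that $r(x,1)$ has smaller degree. By \cite[\S3.3]{Ca}, two such pairs are joined by a chain of $\A^1$-families if they have the same resultant and their B\'ezout forms have the same class in $\GW(K)$. Over our field, forms are determined by rank and discriminant, so the resultant suffices. We may therefore take
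\[
q=x^3(x-y),\qquad r=y^4+(a-1)xy^3
\]
for some $a\in K^\times$. Now add $t\,x^2(x-y)y^2$ to $f=cxr$. This changes no factor in Lemma~\ref{lem:chow}, so it is an isotopy. At $t=1$, the map $(f:g)$ agrees with $(cx:y)$ on a subscheme of length three but not on $Z$. So it does not extend to an automorphism, and we are in the case $\tau\neq0$.
\end{proof}

\begin{lem}\label{lem:cubes}
There is a constant $c\in K^\times$ such that, for every transversal $\alpha$, the values of $\Ch$ on embeddings adapted to $\alpha$ form the coset $c\det(\alpha)^2K^{\times3}$.
\end{lem}
\begin{proof}
The norm of a finite \'etale $K$-algebra is surjective, so the values form one coset of $K^{\times3}$. Normalize $\alpha$ at some point. By Lemma~\ref{lem:chow}, the coset is that of $c_5P(\alpha)$, where $P(\alpha)=\prod_{i<j}M_{\alpha_0,\alpha_1}(p_i,p_j)$ and $q_\alpha=\prod[\,\cdot\,,p_i]$. This product has degree three in $q_\alpha$ and twelve in $(\alpha_0,\alpha_1)$. As a polynomial in $\alpha$ it thus has degree $18$, and degree at most three in $\alpha_2$. It is nonzero wherever the irreducible polynomials $\det\alpha$ and $\operatorname{Res}(\alpha_0,\alpha_1)$ are nonzero. So $P$ is a constant times $\det^a\operatorname{Res}^b$ with $3a+4b=18$ and $a\leq3$. Hence $(a,b)=(2,3)$.
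\end{proof}

\subsection{Isotopies from pencils}
\begin{cons}\label{cons:move}
Let $\alpha$ be normalized at $v$. Let $\iota$ be the involution of the double cover $(\alpha_0:\alpha_1)$, and lift it to a linear map $l\mapsto l'$ of $V_1$. For $l\in V_1$ the form $w=ll'$ lies in the span of $\alpha_0,\alpha_1$. Excluding finitely many $l$ up to scalars, we may assume that $w$ has distinct roots and is coprime to $\alpha_0q_\alpha$. Put
\[
\alpha(t)=(\alpha_0,\alpha_1,\alpha_2+tw),\qquad q_{\alpha(t)}=q_\alpha+t\alpha_0w .
\]
The curve $\{q_{\alpha(t)}=0\}\subset\A^1\times\pp^1$ projects isomorphically onto $U=\pp^1\setminus\{\alpha_0w=0\}$. The function $t=-q_\alpha/\alpha_0w$ has a simple pole, so it is separable, and $\alpha(t)$ is transversal for all but finitely many $t$.

If $u$ generates $\cO_U(3)$, then $u\cdot(\alpha_0,\alpha_1)$ lifts to a pair $(f_t,g_t)\in V_5^2[t]$, because $H^1(\pp^1,\cO(1))=0$. This gives an isotopy $\langle q_{\alpha(t)};f_t,g_t\rangle$ whose member at $t$ is adapted to $\alpha(t)$. We call $w$ its \emph{direction}.
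\end{cons}

To make such an isotopy start at a prescribed embedding, we use the following lemma. On a finite subscheme of $\pp^1$ we regard forms as functions, by dehomogenizing at a $K$-point outside it.

\begin{lem}\label{lem:weil}
Let $D\subset\A^1$ be a finite reduced $K$-scheme, let $a\in\cO(D)^\times$ and let $m\geq1$. There are infinitely many pairwise non-proportional $l\in V_1$ such that $l/a$ is a unit on $D$ of order prime to $m$.
\end{lem}
\begin{proof}
Work over a large finite field of definition $F\subset K$. Let $H$ be the quotient of the unit group of $D$ over $F$ by its elements of order prime to $m$. Then $|H|=|F|^{o(1)}$. For a nontrivial character $\chi$ of $H$, extended by zero to non-units, Weil's bound for Dirichlet characters of $F[x]$ \cite{We} gives
\[
\Bigl|\sum_{r\in F}\chi(x-r)\Bigr|\leq(\deg D-1)|F|^{1/2}.
\]
By orthogonality, the number of forms $l=c(x-r)$ with the same class in $H$ as $a$ is $|F|^2/|H|+O(|F|^{3/2})$. They lie in at least $|F|^{1-o(1)}$ proportionality classes.
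\end{proof}

\begin{lem}\label{lem:extend}
Let $\psi$ be adapted to a basis $\alpha$ that is normalized at $v$. For infinitely many non-proportional directions $w$, some isotopy of Construction~\ref{cons:move} starts at an embedding that is isotopic to $\psi$ and has the same value of $\Ch$.
\end{lem}
\begin{proof}
Let $\psi$ correspond to the generator $u_0$ of $\cO_{Z_\alpha}(3)$, and let $D=(Z_\alpha)_{\rm red}$. Choose an even $m$ with $u_0^m=\alpha_0^m=1$ on $D$. Apply Lemma~\ref{lem:weil} with $a=u_0/\alpha_0$. For a resulting $l$, choose $i\equiv1\pmod{2m}$ divisible by the order of $l/a$. Then
\begin{equation}\label{eq:generator}
u=l^{\,i}\alpha_0^{(3-i)/2}
\end{equation}
generates $\cO_U(3)$, and on $D$ it equals $a\alpha_0=u_0$. Finally, $u_0+t(u-u_0)$ generates $\cO_{Z_\alpha}(3)$ for every $t$. This joins $\psi$ to the embedding given by $u$.
\end{proof}

\begin{prop}\label{prop:fiber}
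Two embeddings that are adapted to the same transversal basis and have the same value of $\Ch$ are isotopic.
\end{prop}
\begin{proof}
Call the basis $\alpha$ and put $Z=Z_\alpha$. The embeddings differ by a unit $e$ on $Z$ with $\Nm(e)^3=1$. Multiplying a quadruple by a cube root of unity $\omega$ changes neither the embedding nor $\Ch$. Up to $\SL_4(K)$ it multiplies $(f,g)$ by $\omega^2$, and hence $\Nm(e)$ by $\omega^8=\omega^2$. So we may assume $\Nm(e)=1$. We will extend both embeddings along the same direction so that the two isotopies meet.

\emph{Choice of the direction.} The conics $A_\alpha$ and $B$ meet transversally. Over $\overline K$ they are simultaneously diagonalizable with distinct eigenvalues, and so are their duals. The dual conics thus meet transversally. Therefore the discriminant of the intersection of $A_\alpha$ with the tangent line to $B$ at $v$ is a separable quartic in $v$. By the Hasse--Weil bound it is a nonzero square for infinitely many $v\in B(K)$. Choose such a $v$ outside $A_\alpha$ and outside the tangent lines to $A_\alpha$ at the points of $A_\alpha\cap B$, and normalize at $v$. Then $\alpha_0$ has two distinct $K$-rational roots. The map $(\alpha_0:\alpha_1)$ is injective on $Z$ and unramified there, so $Z\cap\iota(Z)=\emptyset$.

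Let the embeddings correspond to $u_0$ and $eu_0$, and choose an even $m$ with $u_0^m=e^m=\alpha_0^m=1$ on $Z$. Up to a fixed unit, the values of $l'$ on $Z$ are the values of $l$ on $\iota(Z)$. So Lemma~\ref{lem:weil} for $D=Z\cup\iota(Z)$ gives an $l$ as in Construction~\ref{cons:move} such that both
\begin{equation}\label{eq:two}
l\alpha_0/u_0\qquad\text{and}\qquad l'\alpha_0/(eu_0)
\end{equation}
have order prime to $m$ on $Z$. The function $z=l'/l$ is a unit on $U$. Its norm to $K[t]$ is a constant. Evaluating at $t=0$ and using $\Nm(e)=1$, we see that this constant has order prime to $m$.

\emph{Choice of the meeting point.} We claim that there is $t_1\in K$ such that $\alpha(t_1)$ is transversal and $z$ has order prime to $m$ on $Z_{\alpha(t_1)}$. Let $Y$ be the Galois closure of $t\colon\pp^1\to\pp^1$, and let $z_1,\dots,z_4$ be the conjugates of $z$ on $Y$. The fiber of $t$ over $\infty$ consists of four distinct rational points. So $\infty$ splits completely in $Y$, and $Y$ is geometrically irreducible.

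At each point of $Y$ over $\infty$, one conjugate $z_a$ has a simple zero, another $z_b$ has a simple pole, and the other two are units. The pairs $\{a,b\}$ are the edges of a graph on four vertices, which is preserved by the transitive Galois group. If the graph were disconnected, it would consist of two disjoint edges, and these would form a system of blocks. Then $t$ would factor through a double cover with fibers $\{w=0\}$ and $\{\alpha_0=0\}$. This would give $\iota(Z)=Z$. So the graph is connected. Consequently, for any $M$, if $(n_1,n_2,n_3)\not\equiv0\pmod M$, then the divisor of $z_1^{n_1}z_2^{n_2}z_3^{n_3}$ is not divisible by $M$.

Let $F\subset K$ be a large finite field of definition, and let $M$ be the largest divisor of $|F|-1$ composed of primes dividing $m$. For a character $\chi$ of $F^\times$ of order $M$ and exponents as above, Weil's bound \cite{We} shows that the sum of $\chi(z_1^{n_1}z_2^{n_2}z_3^{n_3})$ over the $F$-points of $Y$ above $\A^1$ is $O(|F|^{1/2})$. The constant depends only on the genus of $Y$ and the number of points over $\infty$. Hence $z_1,z_2,z_3$ are all $M$-th powers at $|F|/M^3+O(|F|^{1/2})$ points, and this number tends to infinity. At these points $z_1,z_2,z_3$ have order prime to $m$. So does $z_4$, because $z_1z_2z_3z_4$ is the norm of $z$. This proves the claim.

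Now choose $i\equiv1\pmod{2m}$ divisible by the orders of the units \eqref{eq:two} on $Z$ and by the order of $z$ on $Z_{\alpha(t_1)}$. Define $u$ by \eqref{eq:generator}. The generators $u$ and $z^iu$ of $\cO_U(3)$ restrict to $u_0$ and $eu_0$ at $t=0$, and they agree at $t=t_1$. The corresponding isotopies join the two embeddings.
\end{proof}

\subsection{The classification}
A \emph{transvection with center} $v\in\pp^2(K)$ is a linear map $X\mapsto X+h(X)v$ of $K^3$, where $h$ is a linear form with $h(v)=0$.

\begin{lem}\label{lem:transvection}
Let $\alpha,\beta$ be transversal bases that differ by a transvection with center $v\in B(K)\setminus A_\alpha$. Embeddings adapted to $\alpha$ and to $\beta$ with the same value of $\Ch$ are isotopic.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:fiber} we may assume $\alpha\neq\beta$. After normalizing at $v$, both lie in the affine plane of bases $(\alpha_0,\alpha_1,\alpha_2+w)$ with $w$ in the span of $\alpha_0,\alpha_1$. By Lemma~\ref{lem:extend}, the first embedding can be moved along infinitely many lines through $\alpha$ in this plane, and the second along infinitely many lines through $\beta$. The intersection points of these lines are Zariski dense, so one of them is transversal. Apply Proposition~\ref{prop:fiber} at that point.
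\end{proof}

\begin{proof}[Proof of Theorem A(1)]
The class of $\Ch$ in $K^\times/K^{\times24}$ is an isotopy invariant, and it takes every value by Example~\ref{ex:values}. It is the second component of the writhe, so it remains to prove that it determines the isotopy class.

Suppose that $\psi,\psi'$ give the same class. After rescaling $\psi'$ we have $\Ch(\psi)=\Ch(\psi')$. By Lemmas~\ref{lem:adapted} and~\ref{lem:extend}, we may assume that they are adapted to transversal bases $\alpha,\beta$. By Lemma~\ref{lem:cubes}, $\det\alpha/\det\beta$ is a cube. After rescaling $\beta$, which can be compensated by $\SL_4(K)$, we therefore have $\beta\in\SL_3(K)\alpha$.

Choose distinct $v_1,v_2,v_3\in B(K)$ outside $A_\alpha\cup A_\beta$. They give a basis of $K^3$, and the elementary matrices in this basis are transvections with centers $v_i$. Call a basis of $V_2$ \emph{good} if it is transversal and its conic avoids the $v_i$. This is an open condition, satisfied by $\alpha$ and $\beta$.

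There is a birational morphism $E\colon\A^8\to\SL_3$ given by a product of eight elementary matrices, one for each coordinate. Indeed, for a general matrix, one elementary operation makes the upper left entry equal to one, four more clear its row and column, and three reduce the remaining block to the identity. As $K$ is infinite, we can find $s,s'\in K^8$ in any given dense open subsets of $\A^8$ with $E(s)\alpha=E(s')\beta$. We choose them so that all bases obtained from $\alpha$ and $\beta$ by applying the factors one at a time are good. These conditions are open, and they hold at $s=0$ and $s'=0$ respectively.

Thus $\alpha$ and $\beta$ are joined by a chain of good bases of the same determinant, in which neighbours differ by a transvection with center some $v_i$. By Lemma~\ref{lem:cubes}, each basis in the chain has an adapted embedding with value $\Ch(\psi)$. Lemma~\ref{lem:transvection} now shows that $\psi$ and $\psi'$ are isotopic.
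\end{proof}

\begin{cor}\label{cor:finite}
Let $F$ be a finite field and $\ell$ any prime. Two embeddings of degree five over $F$ with the same arithmetic writhe become algebraically isotopic over an extension of $F$ whose degree is a power of $\ell$.
\end{cor}
\begin{proof}
Apply Theorem~A(1) to the union of all such extensions.
\end{proof}

The proof of Theorem~A(1) needs arbitrarily large finite subfields, and that of Theorem~B needs a nontrivial absolute value. Neither method decides the following.

\begin{qu}
Is the arithmetic writhe complete in degree five over a finite field? Are all embeddings $\pp^1\hookrightarrow\pp^3$ of a given degree $d\geq6$ over $\overline\F_p$ algebraically isotopic?
\end{qu}

\end{document}
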